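\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\hat a}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
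\newcommand{\cU}{\mathcal{U}}

\title{On the validity of the positive-P representation\\ for the Bose--Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the positive-P method of Drummond and Gardiner is never exact for the driven-dissipative Bose--Hubbard model. For every nonzero interaction, every loss rate and every positive time, the standard estimators of basic correlation functions exceed $L$ with probability at least $c/L$. They therefore have no mean, and their Monte Carlo averages diverge. We also prove that the method is nevertheless accurate beyond all orders. If the trajectories leaving a bounded set are discarded, the error is exponentially small in the inverse of the mean-field parameter. This holds on bounded time intervals for every loss rate, and for exponentially long times when the loss is strong. As an application, we obtain both conclusions for steady states.
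\end{abstract}

\section{Introduction}\label{intro}

The positive-P representation \cite{DG} replaces the quantum dynamics of interacting bosons by a complex-valued SDE whose dimension is linear in the number of modes. It is a standard simulation method in quantum optics and for ultracold gases, see \cite{DD06,DFMOS,GCA} and the references there. We study it for the driven-dissipative Bose--Hubbard model. Let $V$ be a finite set of sites, $h$ a Hermitian $V\times V$ matrix, $F\in\CC^V$ a drive, $\gamma_j\ge0$ loss rates and $U\in\R$ an interaction. For $\eps\in(0,1]$, let $\ha_j$ be annihilation operators with $[\ha_j,\ha_k^*]=\eps\delta_{jk}$. The density matrix $\rho_t$ solves
\begin{equation}\label{master}
\begin{gathered}
\eps\,\partial_t\rho=-i[H,\rho]+\sum_j\gamma_j\bigl(2\ha_j\rho\ha_j^*-\ha_j^*\ha_j\rho-\rho\ha_j^*\ha_j\bigr),\\
H=\sum_{j,k}h_{jk}\ha_j^*\ha_k+\sum_j\Bigl(F_j\ha_j^*+\bar F_j\ha_j+\frac U2\,\ha_j^{*2}\ha_j^2\Bigr).
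\end{gathered}
\end{equation}
The usual normalisation is $\eps=1$. A general $\eps$ describes the usual model with interaction $\eps U$ and drive $F/\sqrt\eps$, and $\eps\to0$ is the mean-field limit.

Put $A=-ih-\operatorname{diag}(\gamma_j)$ and $f=-iF$, and let $\sigma^2=-iU$ with $\Re\sigma\ge0$. The \emph{positive-P equations} for $Z=(\alpha,\beta)\in\CC^V\times\CC^V$ are the It\^o SDEs
\begin{equation}\label{sde}
\begin{aligned}
d\alpha_j&=\bigl((A\alpha)_j+f_j-iU\alpha_j^2\beta_j\bigr)\,dt+\sqrt\eps\,\sigma\alpha_j\,dB_j,\\
d\beta_j&=\bigl((\bar A\beta)_j+\bar f_j+iU\alpha_j\beta_j^2\bigr)\,dt+\sqrt\eps\,\bar\sigma\beta_j\,d\tilde B_j,
\end{aligned}
\end{equation}
where $B_j,\tilde B_j$ are independent real Brownian motions. We write $\|\cdot\|$ for the supremum norm, $\zeta_R=\inf\{t:\|Z_t\|\ge R\}$, and $\zeta=\lim_{R\to\infty}\zeta_R$ for the explosion time. A monomial $M=\beta^\mu\alpha^\nu$ corresponds to the normally ordered operator $\hat M=(\ha^*)^\mu\ha^\nu$. If $\rho_0$ is the coherent state with amplitude $z\in\CC^V$ (the joint eigenvector of the $\ha_j$ with eigenvalues $z_j$) and $Z_0=(z,\bar z)$, the method rests on the identity
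\begin{equation}\label{identity}
\Tr(\rho_t\hat M)=\E[M(Z_t)],
\end{equation}
whose right side is estimated by averaging independent trajectories.

The derivation of \eqref{identity} integrates by parts and neglects boundary terms at infinity. That this can produce wrong answers is known from single-mode examples with nonlinear damping \cite{SG,GGD}, and the question of when it does so is called the boundary term problem. Gilchrist, Gardiner and Drummond \cite{GGD} related the failures to deterministic trajectories that reach infinity in finite time, and to power-law tails. The working rule since then has been that the method can be trusted for short times or for strong linear loss, the errors being either absent or exponentially suppressed \cite{GGD,DD02,GCA}. For \eqref{sde}, extensive simulations \cite{DFMOS} show that sufficient loss stabilises the trajectories up to the steady state, and in this regime the method is regarded as exact in the limit of many samples. This leaves two questions.

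\begin{enumerate}
\item For which parameters and times does \eqref{identity} hold?
\item Where it does not hold, how accurate is the method?
\end{enumerate}

We answer the first question under the following nondegeneracy assumption on the model and on the deterministic starting point $Z_0=(\alpha(0),\beta(0))$.

\begin{condition}\label{cond1}
We have $U\ne0$, the graph on $V$ with edges $\{j\ne k:h_{jk}\ne0\}$ is connected, and at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $F\ne0$;
\item $|V|\ge2$, $\alpha(0)\ne0$ and $\beta(0)\ne0$.
\end{enumerate}
\end{condition}

We call a monomial $X$ \emph{basic} if $X=\alpha_j^2\beta_j^2$ for a site $j$, or $X=\alpha_j\beta_k$ for an edge $\{j,k\}$, or $|V|=1$ and $X=\alpha$. These are the estimators of the on-site pair correlation, of the one-body density matrix across an edge, and of the field amplitude.

\begin{theorem}\label{thm1}
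Assume Condition \ref{cond1}, and let $X$ be basic and $t>0$. There is $C<\infty$ such that for all $\eps\in(0,1]$, $\varphi\in\R$ and $L\ge1$,
\begin{equation}\label{tail}
\P\bigl(\zeta>t,\ |\Re(e^{i\varphi}X(Z_t))|>L\bigr)\ \ge\ \frac{e^{-C/\eps}}{L}.
\end{equation}
In particular, neither the real nor the imaginary part of $X(Z_t)1_{\{\zeta>t\}}$ is integrable.
\end{theorem}

For the second question we want constants that do not depend on the size of the lattice.

\begin{condition}\label{cond2}
The state $\rho_0$ is coherent with amplitude $z$, we have $Z_0=(z,\bar z)$, and $\sum_k|h_{jk}|+\gamma_j+|F_j|+|z_j|+|U|\le K$ for all $j\in V$.
\end{condition}

Let $J=\max_j\sum_{k\ne j}|h_{jk}|$ and $\gamma=\min_j\gamma_j$.

\begin{theorem}\label{thm2}
Assume Condition \ref{cond2}. For every $\eps\in(0,1]$ and every monomial $M$ of degree $d\ge0$, the bound
\begin{equation}\label{error}
\bigl|\Tr(\rho_t\hat M)-\E[M(Z_t);\,\zeta_R>t]\bigr|\le C\,(2R)^d\,|V|\,(1+t)\,e^{-c/\eps}
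\end{equation}
holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $t\le T$ and $R\ge1+K(1+T)e^{KT}$. Here $c,C>0$ depend only on $K,T,R$.
\item $t\ge0$ is arbitrary, and $R,\delta>0$ satisfy
\begin{equation}\label{damping}
\|z\|\le R-\delta,\qquad J+\|F\|/R+|U|R^2\le\gamma-\delta .
\end{equation}
Here $c,C>0$ depend only on $K,R,\delta$.
\end{enumerate}
\end{theorem}

Together the theorems describe the method as it is actually run, without any cutoff. Let $\bar X_n$ be the average of $n$ independent copies of $X(Z_t)1_{\{\zeta>t\}}$.

\begin{corollary}\label{cor}
Assume Conditions \ref{cond1} and \ref{cond2}, and let $X$ be basic and $t>0$. There are $c,C>0$ such that the following hold for all $\eps\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item Almost surely $\limsup_n|\bar X_n|=\infty$. Moreover,
\[
\liminf_{n\to\infty}\ \inf_{m\in\CC}\P\bigl(|\bar X_n-m|>e^{-C/\eps}\bigr)\ge\frac17 .
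\]
\item There is a sample size $n=n(\eps)$ with $\P\bigl(|\bar X_n-\Tr(\rho_t\hat X)|>Ce^{-c/\eps}\bigr)\le Ce^{-c/\eps}$.
\end{enumerate}
\end{corollary}

We comment on these statements and on earlier work.

\begin{itemize}
\item By Theorem \ref{thm1} there is no threshold in the loss rate and no initial time interval for the validity of \eqref{identity}. The theorem also shows that the density estimator $\alpha_j\beta_j$ has infinite variance. It covers the driven Kerr oscillator of Drummond and Walls \cite{DW}. Among interacting connected models started from a coherent state, Condition \ref{cond1} leaves out only the undriven vacuum, where nothing moves, and the undriven single mode, which is treated in Remark \ref{kerr}.

\item The heuristic link between finite-time singularities and heavy tails is due to \cite{GGD}, and divergent realisations for interacting Bose gases are discussed in \cite{CCD}. Carusotto and Castin \cite{CC} showed, for two related coherent-state schemes, that the statistical error on the state vector has infinite mean. Power-law tails for holomorphic polynomial drifts have been proved in one complex variable, for the invariant measure and with nondegenerate additive noise, by Herzog and Mattingly \cite{HM}. In \eqref{sde} the dimension is arbitrary, the noise is degenerate, and we work at a fixed time. We know of no earlier proof of a bound like \eqref{tail} for coupled or driven modes.

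\item Exponential smallness of the errors has long been expected, see e.g.\ \cite[Section I]{DD02}, but to our knowledge Theorem \ref{thm2} is the first proof for \eqref{sde}. The rigorous results on higher corrections to bosonic mean-field dynamics \cite{GV,PP,BPPS} concern perturbation series and not the stochastic equations. By Corollary \ref{cor}(a), the order $1/\eps$ in the exponent cannot be improved by taking very many samples.

\item We prove no upper bound matching \eqref{tail}, and we do not decide whether $\P(\zeta<\infty)>0$. Our results concern the standard equations \eqref{sde}, and not their modifications by stochastic gauges \cite{DD02}.
\end{itemize}

\subsection{Ideas behind the proofs}

Suppose that $\alpha_1$ and $\beta_2$ are large for an edge $\{1,2\}$. The leading terms of \eqref{sde} then reduce to the system $u'=v$, $v'=2uv$, where $v$ is a multiple of $\alpha_1\beta_2$. Its solutions have a pole at a complex time $\Theta$, near which $v\approx(\Theta-s)^{-2}$. The noise moves $\log\alpha_1$ and $\log\beta_2$ in the directions $\sigma$ and $\bar\sigma$, which are linearly independent over $\R$. So a short push in two real directions moves $\Theta$ over an open subset of $\CC$. We therefore expect $|\Theta-t|\le L^{-1/2}$ with probability at least of order $1/L$.

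The exponent $1$ is exactly the borderline for integrability, so nothing may be lost when the noise and the other sites are put back. This is the main difficulty, since the equation is singular at the pole and the noise keeps displacing it. We follow the flow forward and compute, at the times $t-2^{-n}\tau_0$, a prediction of the position of the pole. Each prediction is a holomorphic function of the complexified push. The Cauchy estimates turn bounds on successive corrections into a distortion bound that is uniform in $n$.

For Theorem \ref{thm2}, note that both sides of \eqref{identity} formally solve the same infinite hierarchy of moment equations. After stopping, the right side solves it up to a small source. We bound the source and its effect by explicit supersolutions. The second step is a quantitative form of the uniqueness argument for mean-field hierarchies, cf.\ \cite{Spohn}. Distortion estimates along a forward holomorphic flow, and supersolutions in place of exact martingales, are used for Loewner chains in \cite{MSY}.

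\subsection{Organization of the paper}

Section \ref{prelim} collects the tools. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec1} and \ref{sec2}, which are independent of each other, and Corollary \ref{cor} in Section \ref{seccor}. Section \ref{app} treats steady states and the limit of strong loss.

\section{Preliminaries}\label{prelim}

The notations $a\lesssim b$ and $a=O(b)$ hide constants whose dependence is specified in each proof, and $a\asymp b$ stands for $a\lesssim b\lesssim a$. We index the $2|V|$ coordinates of $Z$ by $\iota$ and write \eqref{sde} as
\[
dZ_\iota=\Psi_\iota(Z)\,dt+\sqrt\eps\,\sigma_\iota Z_\iota\,dB_\iota,\qquad\sigma_\iota\in\{\sigma,\bar\sigma\}.
\]

We remove the noise by the transformation of Doss and Sussmann \cite{Doss,Suss}. Given a continuous complex path $\omega=(\omega_\iota)$, we say that $Z$ is \emph{driven by} $\omega$ if $Z_\iota=e^{\omega_\iota}Y_\iota$, where $Y_\iota'=e^{-\omega_\iota}\Psi_\iota(Z)$. Writing $Y=(a,b)$ and $\omega=(\omega_j,\tilde\omega_j)_{j\in V}$, this is the ODE
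\begin{equation}\label{ode}
\begin{aligned}
a_j'&=-iUe^{\omega_j+\tilde\omega_j}a_j^2b_j+\sum_kA_{jk}e^{\omega_k-\omega_j}a_k+f_je^{-\omega_j},\\
b_j'&=iUe^{\omega_j+\tilde\omega_j}a_jb_j^2+\sum_k\bar A_{jk}e^{\tilde\omega_k-\tilde\omega_j}b_k+\bar f_je^{-\tilde\omega_j}.
\end{aligned}
\end{equation}
Adding a constant vector to $\omega$ does not change which paths $Z$ it drives. Existence on a given compact interval is an open condition on the initial value and on $\omega$ in the uniform norm. The solution depends continuously on these data, and holomorphically on any complex parameter on which they depend holomorphically. By It\^o's formula, the solution of \eqref{sde} is driven by
\begin{equation}\label{omega}
\omega_\iota(s)=\sqrt\eps\,\sigma_\iota B_\iota(s)-\eps\sigma_\iota^2s/2 .
\end{equation}

For a real, continuous, piecewise $C^1$ path $k$ starting from $0$, and a Borel set $S$ of paths, the Cameron--Martin formula reads
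\begin{equation}\label{cm}
\P(\sqrt\eps B\in S)=\E\Bigl[1_S(\sqrt\eps B+k)\exp\Bigl(-\frac1{\sqrt\eps}\int k'\cdot dB-\frac1{2\eps}\int|k'|^2\Bigr)\Bigr].
\end{equation}
By Jensen's inequality and the symmetry of $B$, it gives for $\eps\le1$
\begin{equation}\label{tube}
\P\Bigl(\sup_{[0,t]}\|\sqrt\eps B-k\|<\delta\Bigr)\ge\exp\Bigl(-\frac1{2\eps}\int_0^t|k'|^2\Bigr)\,\P\Bigl(\sup_{[0,t]}\|B\|<\delta\Bigr).
\end{equation}

By a \emph{solution} of \eqref{master} we mean a family of density matrices whose entries in the occupation number basis satisfy \eqref{master}, and for which every moment of the total particle number $\mathcal N$ is locally bounded in time. A solution starting from a coherent state is obtained in the standard way, by compressing $H$ to $\{\mathcal N\le N\}$ and passing to a subsequential limit. Indeed, only the drive raises $\mathcal N$, so that $\partial_t\Tr\rho(\mathcal N+1)^m\le C_m\Tr\rho(\mathcal N+1)^m$ uniformly in $N$. Our results apply to every solution.

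Write $q_M(t)=\Tr(\rho_t\hat M)$, and extend this linearly to polynomials. The moment bounds justify differentiating under the trace. From $[\ha,\ha^{*m}]=\eps m\,\ha^{*(m-1)}$ and $[\ha^2,\ha^{*m}]=2\eps m\,\ha^{*(m-1)}\ha+\eps^2m(m-1)\ha^{*(m-2)}$ we get
\begin{equation}\label{hier}
q_M'=q_{\cG M},\qquad\cG=\sum_\iota\Bigl(\Psi_\iota\partial_\iota+\frac\eps2\sigma_\iota^2Z_\iota^2\partial_\iota^2\Bigr).
\end{equation}
The operator $\cG$ is also the generator of \eqref{sde} acting on holomorphic polynomials. Its second order part multiplies each monomial by a purely imaginary number.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

Fix $t>0$ and put $\eta=10^{-5}$. If $|V|\ge2$, label the sites so that $\{1,2\}$ is an edge and $X$ is $\alpha_1\beta_2$ or $\alpha_1^2\beta_1^2$. We introduce the following functions of $Y=(a,b)$. Let $x=-iUa_1b_1$, and
\[
\begin{array}{lllll}
y=iUa_2b_2, & u=(x+y)/2, & w=x-y, & v=Uh_{21}a_1b_2 & \text{if }|V|\ge2,\\[2pt]
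& u=x/2, & w=0, & v=U\bar Fa_1/2 & \text{if }|V|=1.
\end{array}
\]
Note that $F\ne0$ in the second case. In both cases let
\[
Q=1/u,\qquad\cE=v-u^2,\qquad\Delta=|\cE Q^2|+|wQ| .
\]
The quantity $Q$ will approximate the complex time remaining until the pole. Unless stated otherwise we normalise $\omega(t)=0$, so that $Y(t)=Z(t)$.

\subsection{Proof of stability of the pole}

Let $\tau_0>0$ and $K_0\ge1$, and put $\tau_n=2^{-n}\tau_0$ and $s_n=t-\tau_n$. Suppose that
\begin{equation}\label{holder}
\|\omega(s)\|\le(t-s)^{1/3}\quad\text{on }[s_0,t],
\end{equation}
and that at time $s_0$
\begin{equation}\label{entry1}
|Q-\tau_0|\le\tau_0/4,\qquad\Delta\le\eta/100 .
\end{equation}
If $|V|\ge2$, suppose also that at time $s_0$
\begin{equation}\label{entry2}
|a_1Q|,\,|b_2Q|\in[K_0^{-1},K_0],\qquad|a_k|\le K_0\ \ (k\ne1),\qquad|b_k|\le K_0\ \ (k\ne2).
\end{equation}
We call the solution of \eqref{ode} \emph{good} on $[s_0,s]$, where $s\le t$, if it exists there with $u\ne0$ and $\Re Q(s')>(t-s')/2$ for all $s'\in[s_0,s]$.

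\begin{lemma}\label{pole}
There is $\tau_*>0$, depending only on $K_0$ and the model, with the following property. If $\tau_0\le\tau_*$, then on every interval on which the solution is good,
\begin{equation}\label{polebound}
|Q'+1|+\Delta\le\eta\,(|Q|/\tau_0)^{1/3},\qquad|Q|\le3\tau_0,\qquad\|Y\|\lesssim|Q|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Implicit constants depend only on $K_0$ and the model. We use a continuity argument. Assume that on a good interval $|Q|\le3\tau_0$ and $\Delta\le1/4$. If $|V|\ge2$, assume also that $|a_1Q|,|b_2Q|\in[(2K_0)^{-1},2K_0]$, and that all other coordinates have modulus at most $|Q|^{-1/4}$. For small $\tau_*$ these assumptions hold strictly at $s_0$. It suffices to show that they imply \eqref{polebound} together with strict versions of themselves.

Since $t-s\le2|Q|$, every exponential in \eqref{ode} equals $1+O(|Q|^{1/3})$. Since $vQ^2=1+\cE Q^2$, we have $|v|\asymp|Q|^{-2}$. Observe also that the terms containing $U$ cancel exactly in $(a_jb_j)'$.

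Let $|V|\ge2$. Every product $a_jb_k$ other than $a_1b_2$ is $O(|Q|^{-5/4})$, and $-iU\bar A_{12}=iUA_{21}=Uh_{21}$. Hence
\begin{equation}\label{xy}
x',\,y'=v+O(|Q|^{-5/3}),\qquad\frac{a_1'}{a_1}=x+O(|Q|^{-2/3}),\qquad\frac{b_2'}{b_2}=y+O(|Q|^{-2/3}).
\end{equation}
If $|V|=1$, then $|a_1|\asymp|Q|^{-2}$ and $|b_1|\asymp|Q|$. As $-iU\bar f=U\bar F$, we get $x'=2v+O(|Q|^{-5/3})$ and $a_1'/a_1=x+O(|Q|^{-2/3})$. So in both cases $\|Y\|\lesssim|Q|^{-2}$ and
\[
u'=v+O(|Q|^{-5/3}),\qquad v'=2uv+O(|Q|^{-8/3}).
\]
Consequently
\begin{equation}\label{derivs}
\cE'=O(|Q|^{-8/3}),\qquad w'=O(|Q|^{-5/3}),\qquad Q'=-1-\cE Q^2+O(|Q|^{1/3}).
\end{equation}

For small $\tau_*$ it follows that $|Q'+1|\le1/3$. Thus $|Q|\le\frac54\tau_0+\frac43\tau_0<3\tau_0$. Moreover $\Re Q(s)>0$, so for $s'\le s$
\[
|Q(s')|\ge|Q(s)+s-s'|-\tfrac13(s-s')\ge\tfrac13\bigl(|Q(s)|+s-s'\bigr).
\]
Therefore $\int_{s_0}^s|Q|^{-p}\lesssim|Q(s)|^{1-p}$ for $p>1$, and $\int_{s_0}^s|Q|^{-1}\lesssim\log(1/|Q(s)|)$. Put $\varrho=|Q(s)/Q(s_0)|$, so that $\varrho\le\frac43|Q(s)|/\tau_0\le4$. Integrating the first two relations in \eqref{derivs} gives
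\[
\Delta(s)\le\Delta(s_0)\max(\varrho,\varrho^2)+O(|Q(s)|^{1/3})\le\Bigl(\frac{12\eta}{100}+O(\tau_0^{1/3})\Bigr)\Bigl(\frac{|Q(s)|}{\tau_0}\Bigr)^{1/3}.
\]
With the third relation, this proves \eqref{polebound} for small $\tau_*$. In particular $\Delta\le2\eta$.

It remains to improve the assumptions on the coordinates when $|V|\ge2$. We have $xQ=1+wQ/2$, so \eqref{xy} and \eqref{polebound} give
\[
\Bigl|\frac{(a_1Q)'}{a_1Q}\Bigr|\le\frac{|xQ+Q'|}{|Q|}+O(|Q|^{-2/3})\le2\eta\,\tau_0^{-1/3}\Bigl(\frac{t-s}2\Bigr)^{-2/3}.
\]
The right side has integral at most $10\eta<\log2$. The same argument applies to $b_2Q$. It follows that $b_1=x/(-iUa_1)$ and $a_2=y/(iUb_2)$ are $O(1)$. For $k\notin\{1,2\}$ we have $|a_k'|+|b_k'|\lesssim|Q|^{-1}$, whence $|a_k|+|b_k|\lesssim\log(1/|Q|)$. For small $\tau_*$ all these coordinates are smaller than $\frac12|Q|^{-1/4}$.
\end{proof}

Let $G(s)=Q(s)-(t-s)$. This is the predicted position of the pole relative to $t$.

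\begin{lemma}\label{step}
Let $\tau_0\le\tau_*$ and $n\ge0$. Suppose that the solution is good on $[s_0,s_n]$ and that $|G(s_n)|\le\tau_n/8$. Then it is good on $[s_0,s_{n+1}]$. If also $\Re G(s_n)\ge3\eta\tau_n$, it is good on $[s_0,t]$. For $s\ge s_n$ in the respective interval,
\begin{equation}\label{increment}
|G(s)-G(s_n)|\le2\eta\,2^{-n/3}\tau_n .
\end{equation}
\end{lemma}

\begin{proof}
As long as the solution stays good after $s_n$, we have $|Q|\le\frac98\tau_n+\frac43\tau_n\le3\tau_n$. Since $G'=Q'+1$, \eqref{polebound} yields \eqref{increment}. In both cases \eqref{increment} keeps $\Re Q(s)-(t-s)/2=\Re G(s)+(t-s)/2$ above a positive constant on the stated interval. By \eqref{polebound}, $Y$ then stays bounded and $u$ stays away from $0$. So the solution can be continued, and remains good, up to the end of that interval.
\end{proof}

\subsection{Proof of accessibility of the pole}

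Let $\cU$ be the set of points $Z$ all of whose coordinates are nonzero.

\begin{lemma}\label{reach}
There are a compact set $\cK\subset\cU$, a time $t_1\in(0,t)$ and $C<\infty$ such that for all $\eps\in(0,1]$,
\[
\P\bigl(\zeta>t,\ Z_s\in\cK\text{ for all }s\in[t_1,t]\bigr)\ge e^{-C/\eps}.
\]
\end{lemma}

\begin{proof}
Fix $\eps_0\in[0,1]$. For a real $C^1$ path $k$ with $k(0)=0$, consider the solution from $Z_0$ driven by $(\sigma_\iota k_\iota(s)-\eps_0\sigma_\iota^2s/2)_\iota$. It satisfies
\[
Z_\iota'=\Psi_\iota(Z)+(\sigma_\iota k_\iota'-\eps_0\sigma_\iota^2/2)Z_\iota .
\]
If all $k_\iota'$ equal a large negative constant, then $\|Z\|$ cannot reach $\|Z_0\|+1$, because $\Re\sigma>0$. So there are paths $k$ for which the solution exists on $[0,t]$. Among them, choose one that maximises the number of nonzero coordinates of $Z(t)$.

We claim that $Z(t)\in\cU$. Suppose that a coordinate of $\alpha(t)$ vanishes; the case of $\beta(t)$ is the same. Let $\Gamma_{jl}(s)$ be the derivative of $\alpha_j(t)$ with respect to $\alpha_l(s)$. Adding a small multiple of a real continuous function $\chi$ to the component of $k'$ belonging to $\alpha_l$ changes $\alpha_j(t)$ at the rate $\sigma\int_0^t\chi\,\alpha_l\,\Gamma_{jl}\,ds$. This contradicts maximality once we find $j,l$ such that $\alpha_j(t)=0$ and $\alpha_l\Gamma_{jl}\not\equiv0$.

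If $\alpha(t)\ne0$, connectedness gives an edge $\{j,l\}$ with $\alpha_j(t)=0\ne\alpha_l(t)$, and then $\Gamma_{jl}(s)=(t-s)(A_{jl}+o(1))$ as $s\uparrow t$. If $\alpha(t)=0$, then $F\ne0$, since otherwise $\alpha$ solves a homogeneous linear equation and $\alpha(0)\ne0$. In this case take $j=l$ with $f_l\ne0$. Then $\alpha_l(s)=-(t-s)(f_l+o(1))$ and $\Gamma_{ll}(s)\to1$. The claim follows.

By \eqref{omega} and continuous dependence, there is $\delta>0$ such that the solution of \eqref{sde} stays in a fixed compact subset of $\cU$ during $[t-\delta,t]$ whenever $|\eps-\eps_0|<\delta$ and $\sup_{[0,t]}\|\sqrt\eps B-k\|<\delta$. We conclude by \eqref{tube} and by covering $[0,1]$ with finitely many such neighbourhoods of points $\eps_0$.
\end{proof}

We next construct the push. For $\xi\in\CC^2$ let $|\xi|$ be the Euclidean norm and $\ell(\xi)=\xi_1+i\xi_2$.

\begin{proposition}\label{push}
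Let $\cK\subset\cU$ be compact. There are $r_0\in(0,1)$, $K_0\ge1$ and $\lambda_0$ such that the following holds for every $\lambda\ge\lambda_0$, with $\tau_0=r_0/\lambda$. For each $Z_*\in\cK$ there is a family of paths $k^\xi$ on $[t-2/\lambda,t]$, indexed by $\xi\in\CC^2$ with $|\xi|<\tau_0/10$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item The path $k^\xi$ is affine in $\xi$, and real for real $\xi$. It is first zero, then moves linearly during an interval of length $\lambda^{-5}$ that ends before $s_0$, and is then constant. It is bounded by a constant depending only on $\lambda$, $\cK$ and the model.
\item Let $\omega^0$ satisfy $\|\omega^0(s)-\omega^0(s')\|\le|s-s'|^{1/3}$ on $[t-2/\lambda,t]$. Then the solution started from $Z_*$ at time $t-2/\lambda$ and driven by $(\omega^0_\iota+\sigma_\iota k^\xi_\iota)_\iota$ exists up to $s_0$. After normalising the driving path at $t$, the conditions \eqref{holder}--\eqref{entry2} hold, and
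\begin{equation}\label{G0}
|G(s_0)-\ell(\xi)|\le\eta\tau_0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Implicit constants depend only on $\cK$ and the model.

\emph{The model system.} For $(u_0,v_0)\in[0,e^{2\pi}]\times[1,e^{4\pi}]$, the solution of
\begin{equation}\label{toda}
u'=v,\qquad v'=2uv
\end{equation}
with these initial values conserves $\cE=v-u^2$ and blows up at the time
\[
\Theta(u_0,v_0)=\int_0^\infty\frac{d\varrho}{\varrho^2+2u_0\varrho+v_0}\le\frac\pi2 .
\]
The function $\Theta$ is holomorphic in a complex neighbourhood of the rectangle, and both of its partial derivatives are negative on the rectangle. For initial values in that neighbourhood, $u(r)=\sqrt\cE\cot(\sqrt\cE(\Theta-r))$, which is read as $1/(\Theta-r)$ if $\cE=0$. In particular, for $r$ near $\Theta$,
\begin{equation}\label{laurent}
1/u(r)=\Theta-r+O(|\Theta-r|^3).
\end{equation}
By compactness, if the initial values are close enough to a point of the rectangle with blow-up time $\Theta_0$, then $u$ has no pole in $[0,\Theta_0]$ except possibly $\Theta$.

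\emph{The paths.} Since $\arg\sigma=\pm\pi/4$, the spiral $\{ce^{\sigma\kappa}:\kappa\in\R\}$ meets $[1,e^{2\pi}]$ for every $c\ne0$, and the same is true with $\bar\sigma$. We use this to choose a real vector $\kappa$ according to the values of the coordinates $(a,b)$ of the point $(e^{\sigma_\iota\kappa_\iota}Z_{*\iota})_\iota$.

If $|V|\ge2$, we require that $Uh_{21}a_1/\lambda$ and $b_2/\lambda$ lie in $[1,e^{2\pi}]$, and we take $\kappa_\iota=-(\log\lambda)/\Re\sigma$ for all other coordinates. We put $(u_0,v_0)=(0,v/\lambda^2)$. If $|V|=1$, we require that $v_0=v/\lambda^2$ and $u_0=u/\lambda$ lie in $[1,e^{2\pi}]$. Let $\Theta_0=\Theta(u_0,v_0)$.

For small $\theta\in\CC^2$, let $\kappa^\theta$ be obtained by adding $\theta_1,\theta_2$ to the components of $\kappa$ belonging to $a_1,b_2$ (to $a_1,b_1$ if $|V|=1$). This replaces $(u_0,v_0)$ by
\begin{equation}\label{data}
(0,\,v_0e^{\sigma\theta_1+\bar\sigma\theta_2})\quad\text{if }|V|\ge2,\qquad(u_0e^{\sigma\theta_1+\bar\sigma\theta_2},\,v_0e^{\sigma\theta_1})\quad\text{if }|V|=1 .
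\end{equation}
The corresponding pole is at $\Theta_0+c_1\sigma\theta_1+c_2\bar\sigma\theta_2+O(|\theta|^2)$, where $c_1,c_2$ are real and $-c_1\asymp-c_2\asymp1$. As $\sigma,\bar\sigma$ are linearly independent over $\R$, there is a real $2\times2$ matrix $S$ of norm $O(1)$ such that, for $\theta=\lambda S\xi$, the linear term equals $\lambda\ell(\xi)$. With this choice $\theta=O(r_0)$, and the pole is at
\begin{equation}\label{poleat}
\Theta=\Theta_0+\lambda\ell(\xi)+O(r_0^2).
\end{equation}
Let $s_*=t-\Theta_0/\lambda$, and let $k^\xi$ move linearly from $0$ to $\kappa^\theta$ during $[s_*-\lambda^{-5},s_*]$. Then (a) holds for small $r_0$ and large $\lambda$, and so does \eqref{holder}.

\emph{The solution up to $s_*$.} In this paragraph only, normalise the driving path to vanish at $t-2/\lambda$. Before the push, the coefficients of \eqref{ode} are $O(1)$ for a time at most $2/\lambda$. During the push $|e^{\pm\omega_\iota}|\lesssim\lambda^2$, so the coefficients are $O(\lambda^4)$ for a time $\lambda^{-5}$. Hence $Y(s_*)=Z_*+O(1/\lambda)$, and $Z_\iota(s_*)=e^{\sigma_\iota\kappa_\iota^\theta}Z_{*\iota}(1+O(\lambda^{-1/3}))$.

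\emph{The solution after $s_*$.} Return to the normalisation $\omega(t)=0$. All exponentials in \eqref{ode} are now $1+O(\lambda^{-1/3})$. Use the time $r=\lambda(s-s_*)$, so that $s_0$ corresponds to $r=\Theta_0-r_0$. If $|V|\ge2$, divide $a_1$ and $b_2$ by $\lambda$. Up to an error $O(\lambda^{-1/3})$ on bounded sets, \eqref{ode} becomes
\begin{align*}
a_1'&=-iUa_1^2b_1, & b_1'&=iUa_1b_1^2+\bar A_{12}b_2, & a_k'&=A_{k1}a_1,\\
b_2'&=iUa_2b_2^2, & a_2'&=-iUa_2^2b_2+A_{21}a_1, & b_k'&=\bar A_{k2}b_2,
\end{align*}
where $k\notin\{1,2\}$. Up to an error of the same size, the initial values satisfy $|a_1|\asymp|b_2|\asymp1$ and all other coordinates vanish. If $|V|=1$, divide $a_1$ by $\lambda^2$ and multiply $b_1$ by $\lambda$. The limiting system is then $a_1'=-iUa_1^2b_1$, $b_1'=iUa_1b_1^2+\bar f$.

For both limiting systems $w\equiv0$, and $(u,v)$ solves \eqref{toda} with the initial values \eqref{data}. For small $r_0$, \eqref{poleat} gives $|\Theta-\Theta_0|\le r_0/2$, so $u$ is bounded on $[0,\Theta_0-r_0]$ in terms of $r_0$. If $|V|\ge2$, then $a_1'=ua_1$ and $b_2'=ub_2$, so $a_1,b_2$ are bounded and bounded away from zero. The coordinates $b_1,a_2$ are then determined by $x=y=u$, and the rest by integration. If $|V|=1$, we use $a_1'=2ua_1$ and $x=2u$ in the same way. So the limiting solution is bounded on this interval, uniformly in $Z_*$, $\xi$ and $\lambda$. By \eqref{laurent} and \eqref{poleat}, at $r=\Theta_0-r_0$ it satisfies
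\[
1/u=r_0+\lambda\ell(\xi)+O(r_0^2),\qquad\Delta=O(r_0^2).
\]

Fix $r_0$ so that these two errors are at most $\eta r_0/2$ and $\eta/200$. Then fix $K_0$ so that the limiting solution satisfies \eqref{entry2} with $K_0/2$. The rescaling multiplies $Q$ by $\lambda$ and leaves $\Delta$ and the quantities in \eqref{entry2} unchanged. Gr\"onwall's inequality now gives \eqref{G0}, \eqref{entry1} and \eqref{entry2} for all large $\lambda$.
\end{proof}

\subsection{Proof of the tail bound}

Take $\cK$ and $t_1$ from Lemma \ref{reach}, then $r_0,K_0,\lambda_0$ from Proposition \ref{push}, and then $\tau_*$ from Lemma \ref{pole}. Let $\Omega$ be the event that
\[
\|B(s)-B(s')\|\le\frac{|s-s'|^{1/3}}{2|\sigma|}\quad\text{for all }s,s'\in[t-2/\lambda,t].
\]
Fix $\lambda\ge\lambda_0$ so large that $t-2/\lambda>t_1$, $\tau_0\le\tau_*$, $|U|(2/\lambda)^{2/3}\le1$ and $\P(\Omega)\ge1/2$. None of these choices depends on $\eps$. On $\Omega$, the path \eqref{omega} is an admissible $\omega^0$ in Proposition \ref{push}(b).

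\begin{proposition}\label{discs}
There is $c_*>0$, depending only on the model, with the following property. Let $Z_*$ and $\omega^0$ be as in Proposition \ref{push}, and let $\varphi\in\R$ and $n\ge0$. Then $\{\xi\in\R^2:|\xi|<\tau_0/10\}$ contains a disc of radius $\tau_n/1000$ on which the solution exists up to time $t$ and satisfies $|\Re(e^{i\varphi}X(Z(t)))|\ge c_*\tau_n^{-2}$.
\end{proposition}

\begin{proof}
For $n\ge0$ write $G_n(\xi)$ for the value of $G(s_n)$. It is holomorphic on any open set of parameters for which the solution is good on $[s_0,s_n]$. Put $G_{-1}=\ell$ and $\xi^{(-1)}=0$. We construct points $\xi^{(n)}\in\R^2$ such that the balls
\[
\cD_n=\{\xi\in\CC^2:|\xi-\xi^{(n)}|<\tau_n/20\},\qquad n\ge-1,
\]
are nested, the solution is good on $[s_0,s_n]$ for $\xi\in\cD_n$ when $n\ge0$, and
\begin{equation}\label{induction}
G_n(\xi^{(n)})=0,\qquad\sup_{\cD_n}|\nabla(G_n-\ell)|\le160\,\eta\sum_{m=-1}^{n-1}2^{-m/3}\le\frac1{100}.
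\end{equation}
This is trivial for $n=-1$. Suppose that it holds for some $n\ge-1$. We first note that for $\xi\in\cD_n$ the solution is good on $[s_0,s_{n+1}]$, and
\begin{equation}\label{diff}
|G_{n+1}(\xi)-G_n(\xi)|\le2\eta\,2^{-n/3}\tau_n .
\end{equation}
For $n=-1$ this follows from \eqref{entry1} and \eqref{G0}. For $n\ge0$ it follows from Lemma \ref{step}, because \eqref{induction} gives $|G_n|\le(\sqrt2+\frac1{100})\tau_n/20<\tau_n/8$ on $\cD_n$.

On the concentric ball of radius $3\tau_n/80$, the Cauchy estimates and \eqref{diff} give $|\nabla(G_{n+1}-G_n)|\le160\,\eta\,2^{-n/3}$. So the gradient bound in \eqref{induction} holds there for $n+1$. Identify $\R^2$ with $\CC$ through $\ell$. On the real points of this ball, the map $\xi\mapsto\xi-G_{n+1}(\xi)$ is $\frac1{100}$-Lipschitz, and it moves $\xi^{(n)}$ by at most $3\eta\tau_n$. It therefore has a real fixed point $\xi^{(n+1)}$ within distance $4\eta\tau_n$ of $\xi^{(n)}$. Since $\tau_n/40+4\eta\tau_n<3\tau_n/80$, the ball $\cD_{n+1}$ lies in the concentric ball. This completes the induction.

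Now let $n\ge0$ and $\psi\in\{0,\pi/4\}$. Consider the real disc of radius $\tau_n/1000$ centred at $\xi^{(n)}+e^{i\psi}\tau_n/40$, which lies in $\cD_n$. On it, \eqref{induction} gives
\[
|G_n-e^{i\psi}\tau_n/40|\le\tau_n/1000+\tau_n/2000,
\]
and in particular $\Re G_n\ge3\eta\tau_n$. By Lemma \ref{step} the solution is good on $[s_0,t]$, and $Q(t)=G(t)$ differs from $e^{i\psi}\tau_n/40$ by a relative error of at most $0.07$.

At time $t$, the monomial $X$ is a fixed nonzero multiple of $v$ or of $x^2$. We have $vQ^2=1+\cE Q^2$, and $xQ$ equals $1+wQ/2$ or $2$. Since $\Delta\le2\eta$, there is a constant $c_X\ne0$ such that
\[
X(Z(t))=c_X\,\tau_n^{-2}e^{-2i\psi}(1+\varrho),\qquad|\varrho|\le1/5 .
\]
For one of the two values of $\psi$ we have $|\Re(c_Xe^{i\varphi-2i\psi})|\ge|c_X|/\sqrt2$. The proposition follows with $c_*=|c_X|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
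Start \eqref{sde} from $Z_*\in\cK$ at time $t-2/\lambda$. Let $p_n(Z_*)$ be the probability that the solution exists up to $t$ and that $|\Re(e^{i\varphi}X(Z_t))|\ge c_*\tau_n^{-2}$. Let $E_n^\xi$ be the same event for the solution in which $\sqrt\eps B$ is replaced by $\sqrt\eps B+k^\xi$.

For real $\xi$, Proposition \ref{push}(a) shows that the stochastic integral in \eqref{cm} is a linear function of one increment of $B$, with bounded coefficients. So on $\Omega$ the density in \eqref{cm} is at least $e^{-C/\eps}$, and $p_n(Z_*)\ge e^{-C/\eps}\,\P(\Omega\cap E_n^\xi)$. We average over the real disc $|\xi|<\tau_0/10$. Fubini's theorem and Proposition \ref{discs} give
\[
p_n(Z_*)\ge e^{-C/\eps}\,\P(\Omega)\,\frac{(\tau_n/1000)^2}{(\tau_0/10)^2}.
\]
By Lemma \ref{reach} and the Markov property at time $t-2/\lambda$, we obtain, with a larger $C$,
\[
\P\bigl(\zeta>t,\ |\Re(e^{i\varphi}X(Z_t))|\ge c_*\tau_0^{-2}4^n\bigr)\ge e^{-C/\eps}4^{-n},\qquad n\ge0 .
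\]
Given $L\ge1$, take the least $n\ge0$ with $c_*\tau_0^{-2}4^n>L$. Then $4^n\lesssim L$, and \eqref{tail} follows after enlarging $C$ once more.
\end{proof}

\begin{remark}\label{kerr}
Let $|V|=1$, $F=0$, $U\ne0$ and $\alpha(0)\beta(0)\ne0$, and fix $\eps$. The equations are then explicitly solvable \cite[Section 4.1]{DD06}. With $n=\alpha\beta$,
\[
n(s)=n(0)e^{-2\gamma s+\sqrt\eps(\sigma B_s+\bar\sigma\tilde B_s)},\qquad|\alpha(t)|=|\alpha(0)|\exp\Bigl(-\gamma t+\sqrt\eps\,B_t\Re\sigma+U\!\int_0^t\!\Im n\,ds\Bigr).
\]
The process $\sigma B+\bar\sigma\tilde B$ is a nondegenerate planar Brownian motion. Using \eqref{tube}, we can first turn $Un$ towards the positive imaginary axis, and then increase its modulus to order $N$ by time $t/2$ and keep it there. This has probability at least $e^{-C\log^2N}$ and gives $|\alpha(t)|\ge e^{cN}$ for large $N$. So $\E|\alpha(t)|^p=\infty$ for all $p,t>0$, and \eqref{identity} fails here as well. Compare \cite{CC}.
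\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

In this section constants depend only on $K,T,R$ in case (a), and only on $K,R,\delta$ in case (b). Let $r(t)$ solve
\[
r'=(J-\gamma)r+\|F\|,\qquad r(0)=\|z\| .
\]
In case (a) we have $r\le R-1$ on $[0,T]$, and in case (b) we have $r\le R$ at all times.

\subsection{Proof of the a priori bounds}

\begin{lemma}\label{quantum}
Every monomial $M$ of degree $d$ satisfies $|q_M(t)|\le r(t)^d$. If $\gamma>J$, every stationary solution of \eqref{master} satisfies $|q_M|\le(\|F\|/(\gamma-J))^d$.
\end{lemma}

\begin{proof}
Let $n_\nu=q_{\beta^\nu\alpha^\nu}$, which is the squared Hilbert--Schmidt norm of $\ha^\nu\rho^{1/2}$. By the Cauchy--Schwarz inequality $|q_{\beta^\mu\alpha^\nu}|\le\sqrt{n_\mu n_\nu}$, so it suffices to bound $N_d=\max_{|\nu|=d}\sqrt{n_\nu}$. All terms containing $U$ cancel in $\cG(\beta^\nu\alpha^\nu)$. Hence \eqref{hier} gives, for $|\nu|=d\ge1$,
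\begin{equation}\label{diag}
n_\nu'\le2d\sqrt{n_\nu}\,\bigl(-\gamma\sqrt{n_\nu}+JN_d+\|F\|N_{d-1}\bigr).
\end{equation}
Define $\tilde r>0$ like $r$, but with $\|F\|$ and $\|z\|$ replaced by slightly larger numbers. We have $N_0=1$ and $N_d(0)=\|z\|^d$. Suppose that $N_{d-1}\le\tilde r^{d-1}$. At the first time at which some $n_\nu$ with $|\nu|=d$ reaches $\tilde r^{2d}$, \eqref{diag} would give $n_\nu'<(\tilde r^{2d})'$, which is impossible. So $N_d\le\tilde r^d$ by induction, and we let $\tilde r\to r$. For a stationary solution, \eqref{diag} at a maximising $\nu$ gives $(\gamma-J)N_d\le\|F\|N_{d-1}$.
\end{proof}

\begin{lemma}\label{exit}
In both cases of Theorem \ref{thm2}, $\P(\zeta_R\le t)\le C|V|(1+t)e^{-c/\eps}$.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is so small that the integers $m$ chosen below are positive.

(a) Let $z(s)$ solve the mean-field equation $z_j'=(Az)_j+f_j-iU|z_j|^2z_j$ with $z(0)=z$. The cubic term does not change $|z_j|$, so $\|z(s)\|\le r(s)\le R-1$. Put $W=Z-(z(\cdot),\bar z(\cdot))$, and let $\tau\le\zeta_R$ be the first time at which $\|W\|=1$. Before $\tau$, the drift of $W_\iota$ is bounded by $\sum_{\iota'}\Lambda_{\iota\iota'}|W_{\iota'}|$, for a symmetric nonnegative matrix $\Lambda$ with row sums $O(1)$. By It\^o's formula and Young's inequality, the drift of $\Phi=\sum_\iota|W_\iota|^{2m}$ is at most
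\[
Cm\,\Phi+C\eps m^2\sum_\iota|W_\iota|^{2m-2}\le C_1m\bigl(\Phi+2|V|(\eps m)^m\bigr).
\]
Hence $\P(\tau\le T)\le\E\,\Phi(T\wedge\tau)\le2|V|(\eps m\,e^{C_1T})^m$. We take $m=\lfloor e^{-C_1T-1}/\eps\rfloor$.

(b) Let $\Phi=\sum_\iota|Z_\iota|^{2m}$ with $m=\lfloor\delta/(2K\eps)\rfloor$. Before $\zeta_R$, the same computation bounds the drift of $\Phi$ by
\[
2m\sum_\iota|Z_\iota|^{2m-1}\Bigl(\|F\|+\bigl(J+|U|R^2+\eps m|U|-\gamma\bigr)|Z_\iota|\Bigr).
\]
By \eqref{damping}, the bracket is at most $\|F\|-(\|F\|/R+\delta/2)|Z_\iota|$. Choose $R'<R$ with $R'\ge\max(R/2,R-\delta)$ and $K(1-R'/R)\le\delta R/4$. The bracket is then nonpositive whenever $|Z_\iota|\ge R'$. Therefore
\[
R^{2m}\,\P(\zeta_R\le t)\le\E\,\Phi(t\wedge\zeta_R)\le2|V|(R')^{2m}\bigl(1+2mKt/R'\bigr),
\]
which gives the claim.
\end{proof}

\subsection{Proof of the error bounds}

Fix a time interval $[0,T]$ and a number $p\in(0,1]$ with $p\ge\P(\zeta_R\le T)$. Let $\rho$ be any solution of \eqref{master} such that $|q_M|\le R^{\deg M}$ on $[0,T]$ for all monomials $M$. For $M$ of degree $d$ put
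\[
D_M(t)=R^{-d}\bigl(q_M(t)-\E\,M(Z_{t\wedge\zeta_R})\bigr),\qquad e_d(t)=\max_{\deg M=d}|D_M(t)| .
\]
Then $e_d\le2$ and $e_0=0$. By It\^o's formula, for almost every $t$,
\[
\partial_t\,\E\,M(Z_{t\wedge\zeta_R})=\E\,\cG M(Z_{t\wedge\zeta_R})-\E\bigl[\cG M(Z_{\zeta_R});\,\zeta_R\le t\bigr].
\]
The last term has modulus at most $C_0d^2R^dp$, where $C_0$ depends only on $K$ and $R$.

The polynomial $\cG M$ consists of a multiple of $M$, whose coefficient has real part at most $-\gamma d$, and of three further groups of monomials. These have degrees $d$, $d-1$ and $d+2$, and the moduli of their coefficients sum to at most $Jd$, $\|F\|d$ and $|U|d$ respectively. Comparing with \eqref{hier}, we find that for $d\ge1$ and almost every $t$,
\begin{equation}\label{ineq}
|D_M|'\le d\Bigl(-\gamma|D_M|+Je_d+\frac{\|F\|}Re_{d-1}+|U|R^2e_{d+2}\Bigr)+C_0d^2p .
\end{equation}
Since $e_d\le2$, a supersolution of this hierarchy has to be checked only where it is at most $2$.

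\begin{lemma}\label{super}
Let $\vartheta\in(1,2]$, and let $g\colon[0,T]\to(0,\infty)$ be a $C^1$ function with $e_d(0)<g(0)\vartheta^d$ for all $d$. Suppose that
\begin{equation}\label{supersol}
\frac{g'}g>d\Bigl(J+\frac{\|F\|}R+\vartheta^2|U|R^2-\gamma\Bigr)+\frac{C_0d^2p}{g\,\vartheta^d}
\end{equation}
whenever $d\ge1$ and $g\vartheta^d\le2$. Then $e_d<g\vartheta^d$ on $[0,T]$ for all $d$.
\end{lemma}

\begin{proof}
As $g$ is bounded away from zero, only finitely many monomials can violate the conclusion. If one does, there is a first time $t_*>0$ at which $|D_M|=g\vartheta^d$ for some $M$ of degree $d\ge1$. The right side of \eqref{ineq} is continuous in time, and by \eqref{supersol} it is strictly smaller than $g'\vartheta^d$ at $t_*$. So $|D_M|-g\vartheta^d$ is strictly decreasing just before $t_*$. This contradicts the choice of $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
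By Lemma \ref{quantum} the preceding discussion applies, and $e_d(0)=0$. By Lemma \ref{exit} we may take $p=\min\bigl(1,C|V|(1+T)e^{-c/\eps}\bigr)$. The left side of \eqref{error} is at most $R^d(e_d(t)+p)$.

(a) Let $\vartheta=2$ and $g(t)=2(p/2)^{\exp(-C_2t)}$. Then $g\ge p$ and $g'/g=C_2\log(2/g)$. If $g\,2^d\le2$, this is at least $C_2d\log2$. The right side of \eqref{supersol} is at most a constant times $d$, because $d\le2^d$. So \eqref{supersol} holds for large $C_2$. With $\theta=e^{-C_2T}$ we obtain
\[
e_d\le2^{d+1}p^{\theta}\le C\,2^d|V|e^{-c\theta/\eps}.
\]

(b) Let $T=t$, and choose $\vartheta\in(1,2]$ with $(\vartheta^2-1)KR^2\le\delta/2$. For $g_0\ge0$ let
\begin{equation}\label{gb}
g(s)=C_3\,p+g_0e^{-\delta s/4},\qquad\text{where }C_3>\frac{4C_0}\delta\sup_{d\ge1}d\,\vartheta^{-d}.
\end{equation}
Then $g'/g\ge-\delta/4$. By \eqref{damping}, the right side of \eqref{supersol} is less than $-d\delta/2+d\delta/4\le-\delta/4$. So Lemma \ref{super} applies, and the choice $g_0=0$ gives $e_d\le C_32^dp$.
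\end{proof}

\section{Proof of Corollary \ref{cor}}\label{seccor}

(a) Let $X_1,X_1',X_2,X_2',\dots$ be independent copies of $X(Z_t)1_{\{\zeta>t\}}$. By Theorem \ref{thm1}, $\P(|X_1|>L)\ge p/L$ for $L\ge1$, where $p=e^{-C/\eps}$. The second Borel--Cantelli lemma gives $\limsup_n|X_n|/n=\infty$ almost surely, and hence $\limsup_n|\bar X_n|=\infty$.

The variables $S_l=X_l-X_l'$ are symmetric, and as $L\to\infty$,
\[
\P(|S_1|>L)\ge\P(|X_1|>2L)\,\P(|X_1'|\le L)\ge(1-o(1))\frac p{2L}.
\]
L\'evy's inequality \cite[Proposition 2.3]{LT} states that independent symmetric random vectors satisfy $\P(\max_{l\le n}|S_l|>L)\le2\,\P(|S_1+\dots+S_n|>L)$. With $L=np/2$ it gives, uniformly in $m\in\CC$,
\[
4\,\P\bigl(|\bar X_n-m|>p/4\bigr)\ge2\,\P\bigl(|S_1+\dots+S_n|>np/2\bigr)\ge1-e^{-1}-o(1).
\]
Since $(1-e^{-1})/4>1/7$, the claim follows after enlarging $C$.

(b) Fix $R$ as in Theorem \ref{thm2}(a) with $T=t$, let $c_0$ be the resulting exponent, and take $n=\lceil e^{c_0/(2\eps)}\rceil$. By \eqref{error} with $M=1$, all $n$ trajectories have $\zeta_R>t$ outside an event of probability $O(e^{-c_0/(2\eps)})$. In that case $\bar X_n$ equals the average of $n$ independent copies of the bounded variable $X(Z_t)1_{\{\zeta_R>t\}}$. By Chebyshev's inequality, this average is within $n^{-1/4}$ of its mean outside an event of probability $O(n^{-1/2})$. By \eqref{error}, the mean is within $O(e^{-c_0/\eps})$ of $\Tr(\rho_t\hat X)$. The claim follows with $c=c_0/8$. \qed

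\section{Applications}\label{app}

\subsection{An application to steady states}

For driven-dissipative lattices, \eqref{sde} is mostly used to sample the steady state \cite{DFMOS}. We call a probability measure $\pi$ invariant if the solution with initial law $\pi$ does not explode and has law $\pi$ at all times. The next result shows that no such measure represents the correlation functions of a steady state, although a run of length of order $1/\eps$ approximates them exponentially well.

\begin{proposition}\label{steady}
\begin{enumerate}[label=(\alph*)]
\item Suppose that $U\ne0$, $F\ne0$ and the graph is connected. For every $\eps\in(0,1]$, every invariant probability measure $\pi$ and every basic $X$, there is $c>0$ such that $\pi(|\Re X|>L)\ge c/L$ for all $L\ge1$.
\item Assume Condition \ref{cond2} and \eqref{damping}, and let $\rho_\infty$ be any stationary solution of \eqref{master}. For all $t\ge0$ and all monomials $M$ of degree $d$,
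\[
\bigl|\Tr(\rho_\infty\hat M)-\E[M(Z_t);\,\zeta_R>t]\bigr|\le C(2R)^d\bigl(e^{-\delta t/4}+|V|(1+t)e^{-c/\eps}\bigr),
\]
where $c,C>0$ depend only on $K,R,\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Condition \ref{cond1} holds for every starting point. By Theorem \ref{thm1}, the function
\[
c(Z_0)=\inf_{L\ge1}L\,\P_{Z_0}\bigl(\zeta>1,\ |\Re X(Z_1)|>L\bigr)
\]
is positive everywhere. It is measurable, since the infimum may be taken over rational $L$. Invariance gives the claim with $c=\int c(Z_0)\,\pi(dZ_0)$.

(b) By \eqref{damping} we have $\|F\|/(\gamma-J)\le R$. So Lemma \ref{quantum} allows us to apply Lemma \ref{super} to $\rho_\infty$. We use the supersolution \eqref{gb} with $g_0=2$.
\end{proof}

\subsection{The limit of strong loss}

When starting from the vacuum, \eqref{damping} can be satisfied for some $R$ and $\delta$ exactly when
\[
\gamma>J+3\bigl(|U|\,\|F\|^2/4\bigr)^{1/3}.
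\]
We do not claim that this sufficient condition for long-time accuracy is necessary. The region of stability found numerically in \cite{DFMOS} is larger at strong drive.

The condition is enough to prove the exponential suppression of errors by linear damping described in \cite{DD02}. Take the usual normalisation, keep $h$, $F$, $U$ and $z$ fixed, and let all loss rates equal $\gamma_0\to\infty$. Multiply time by $\gamma_0$ and divide the amplitudes by $\sqrt{\gamma_0}$. This gives \eqref{sde} with $\eps=1/\gamma_0$, $\gamma=1$ and the same $U$, while $h$, $F$ and $z$ tend to zero. So \eqref{damping} holds for large $\gamma_0$, with fixed small $R$ and $\delta$. In the original units, Theorem \ref{thm2}(b) says that if we discard the trajectories reaching size $R\sqrt{\gamma_0}$, the error in a correlation function of degree $d$ is at most
\[
C(4R^2\gamma_0)^{d/2}\,|V|\,(1+\gamma_0t)\,e^{-c\gamma_0}.
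\]
If they are kept, then under Condition \ref{cond1} the Monte Carlo averages of the basic monomials diverge for every value of $\gamma_0$.

\begin{thebibliography}{DFM{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BPPS19]{BPPS} L. Bo{\ss}mann, S. Petrat, P. Pickl and A. Soffer. Beyond Bogoliubov dynamics. arXiv:1912.11004.

\bibitem[CC02]{CC} I. Carusotto and Y. Castin. Exact reformulation of the bosonic many-body problem in terms of stochastic wave functions: convergence issues. arXiv:cond-mat/0209135.

\bibitem[CCD01]{CCD} I. Carusotto, Y. Castin and J. Dalibard. The $N$ boson time dependent problem: an exact approach with stochastic wave functions. \emph{Phys. Rev. A} 63, 023606 (2001). arXiv:cond-mat/0003399.

\bibitem[DD02]{DD02} P. Deuar and P. D. Drummond. Gauge P representations for quantum-dynamical problems: removal of boundary terms. \emph{Phys. Rev. A} 66, 033812 (2002).

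\bibitem[DD06]{DD06} P. Deuar and P. D. Drummond. First-principles quantum dynamics in interacting Bose gases I: the positive P representation. \emph{J. Phys. A} 39, 1163 (2006).

\bibitem[DFMOS21]{DFMOS} P. Deuar, A. Ferrier, M. Matuszewski, G. Orso and M. H. Szyma\'nska. Fully quantum scalable description of driven-dissipative lattice models. \emph{PRX Quantum} 2, 010319 (2021).

\bibitem[DG80]{DG} P. D. Drummond and C. W. Gardiner. Generalised P-representations in quantum optics. \emph{J. Phys. A} 13, 2353 (1980).

\bibitem[Dos77]{Doss} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 99--125 (1977).

\bibitem[DW80]{DW} P. D. Drummond and D. F. Walls. Quantum theory of optical bistability I: nonlinear polarisability model. \emph{J. Phys. A} 13, 725 (1980).

\bibitem[GCA26]{GCA} E. Guardiola-Navarrete, S. Cardenas-Lopez and A. Asenjo-Garcia. Phase-space methods for many-body quantum optics. arXiv:2608.00341.

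\bibitem[GGD97]{GGD} A. Gilchrist, C. W. Gardiner and P. D. Drummond. Positive P representation: application and validity. \emph{Phys. Rev. A} 55, 3014 (1997).

\bibitem[GV80]{GV} J. Ginibre and G. Velo. The classical field limit of nonrelativistic bosons I: Borel summability for bounded potentials. \emph{Ann. Physics} 128, 243--285 (1980).

\bibitem[HM15]{HM} D. P. Herzog and J. C. Mattingly. Noise-induced stabilization of planar flows I, II. \emph{Electron. J. Probab.} 20 (2015).

\bibitem[LT91]{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[MSY21]{MSY} V. Margarint, A. Shekhar and Y. Yuan. On Loewner chains driven by semimartingales and complex Bessel-type SDEs. arXiv preprint, 2021.

\bibitem[PP17]{PP} T. Paul and M. Pulvirenti. Asymptotic expansion of the mean-field approximation. arXiv:1710.03618.

\bibitem[SG89]{SG} A. M. Smith and C. W. Gardiner. Simulations of nonlinear quantum damping using the positive P representation. \emph{Phys. Rev. A} 39, 3511 (1989).

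\bibitem[Spo80]{Spohn} H. Spohn. Kinetic equations from Hamiltonian dynamics: Markovian limits. \emph{Rev. Mod. Phys.} 52, 569--615 (1980).

\bibitem[Sus78]{Suss} H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 19--41 (1978).

\end{thebibliography}

\end{document}
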